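\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage[american]{babel}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\NU}[1]{\mathrm{V}(#1)}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\paug}[2]{\varepsilon_{#1}(#2)}

\begin{document}

\title[Finite groups of units via representations of small degree]
{Finite groups of units in the integral group rings of the groups
$\PSL(2,q)$, via representations of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G=\PSL(2,q)$, with $q$ any prime power, and let $H$ be a finite group
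of units of augmentation $1$ in $\ZZ G$. Hertweck, H\"ofert and Kimmerle
proved that the $2$-subgroups and the composition factors of $H$ embed in
$G$. Short proofs of both assertions are given. They use no character table
and no classification of simple groups. The argument for $2$-subgroups
applies to every finite group with dihedral Sylow $2$-subgroups.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a finite group $G$, write $\NU{\ZZ G}$ for the group of units of
augmentation $1$ in the integral group ring $\ZZ G$. Zassenhaus's
conjectures predicted that its finite subgroups can be conjugated into $G$
within $\QQ G$. This fails even for cyclic subgroups \cite{EiMa}, and a
finite subgroup of $\NU{\ZZ G}$ need not be isomorphic to a subgroup of $G$
\cite{Her:01}. It remains of interest to know which features of such a
subgroup must be present in $G$; see \cite{MaRi} for a survey.

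For $G=\PSL(2,q)$, Hertweck, H\"ofert and Kimmerle \cite{HHK} proved that
every finite $2$-subgroup of $\NU{\ZZ G}$, and every composition factor of
a finite subgroup of $\NU{\ZZ G}$, is isomorphic to a subgroup of $G$.
For the first assertion they exclude three groups of order $8$, by means of
the character table of $G$, congruences for units of order $4$ and a
Frobenius--Schur indicator, and they apply the classification of the
$2$-groups without noncyclic abelian normal subgroups. Margolis
\cite[Theorem~2]{Mar:17} extended this assertion to all groups with dihedral
Sylow $2$-subgroups, by similar calculations together with the
Gorenstein--Walter theorem \cite{GoWa}. The proof of the second assertion in
\cite{HHK}, the only one known to us, rests on the first assertion and on the
classifications of the simple groups with dihedral \cite{GoWa} or abelian
\cite{Wal} Sylow $2$-subgroups. Our purpose is to prove both assertions
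directly, by letting the group of units act on a space of dimension at
most $3$.

We take for granted two standard facts, valid for every finite group $G$
and also used in \cite{HHK}. The partial augmentation $\paug{g}{u}$ of
$u\in\ZZ G$ is the sum of the coefficients of $u$ over the conjugacy class
of $g$.
\begin{enumerate}
\item[(A)] The order and the exponent of a finite subgroup of $\NU{\ZZ G}$
divide the order and the exponent of $G$, respectively
(\cite[Lemma~(37.3)]{Seh}, \cite[Corollary~4.1]{CoLi}).
\item[(B)] If $u\in\NU{\ZZ G}$ has prime order $r$, then $\paug{g}{u}=0$
unless $g$ has order $r$ (\cite[(1.4)]{Seh} for $g=1$; otherwise
\cite[Theorem~2.7]{MRSW} and \cite[Proposition~3.1]{Her:06}, or see
\cite[Theorem~2.3]{Her:07}).
\end{enumerate}
Any module for $G$ is a $\ZZ G$-module, and hence a module for each subgroup
of $\NU{\ZZ G}$. By (B), an ordinary character $\chi$ of $G$ and a unit
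$u\in\NU{\ZZ G}$ of prime order $r$ satisfy
\begin{equation}\label{eq:pa}
\chi(u)=\sum_{g}\paug{g}{u}\chi(g),\qquad \sum_{g}\paug{g}{u}=1,
\end{equation}
where $g$ runs over representatives of the classes of elements of order $r$
in $G$.

In \S\,\ref{sec:2groups}, a real representation of degree $4$ of a dihedral
Sylow $2$-subgroup is induced to $G$. Counting dimensions shows that its
restriction to any finite $2$-group of units has a faithful summand of
degree at most $2$. This also proves Margolis's theorem, without
\cite{GoWa}. Characters induced from a Sylow subgroup were used by Hertweck
\cite{Her:08} when that subgroup is cyclic, and the idea of exploiting
realizability over $\RR$ comes from the treatment of the quaternion group
in \cite{HHK}.

In \S\,\ref{sec:CF}, which is independent of \S\,\ref{sec:2groups}, a finite
group of units acts on a module of dimension $2$ or $3$ over $\FF_q$.
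Such modules were used in \cite[\S\,6]{Her:07} and \cite{Mar:16,Mar:17} as a
source of numerical constraints on torsion units. Here we consider the image
of the whole group, and find that it is orthogonal whenever it is
irreducible of degree $3$. This places the nonabelian composition factors
among the sections of $\PGL(2,q)$, so there is no need to identify them.

Throughout, $q$ is a power of the prime $p$, and the four-group counts as
dihedral. The Sylow $p$-subgroups of $\PSL(2,q)$ are elementary abelian, being
the conjugates of the image of the unitriangular group. The other Sylow
subgroups are cyclic for odd primes and dihedral for the prime $2$
(see \cite[II, \S\,8]{Hup}).

\section{Finite $2$-groups of units}\label{sec:2groups}

Let $G=\PSL(2,q)$, let $S$ be a Sylow $2$-subgroup of $G$, and let $H$ be a
finite $2$-subgroup of $\NU{\ZZ G}$. We want to embed $H$ in $S$. By (A),
the order and the exponent of $H$ divide those of $S$. For even $q$ this
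suffices, since $S$ is elementary abelian and hence so is $H$.

For odd $q$ the group $S$ is dihedral. It contains every cyclic group whose
order divides its exponent, and every dihedral group whose order divides
$\abs{S}$. The embedding is therefore a consequence of the next theorem.

\begin{theorem}\label{thm:2}
Let $G$ be any finite group with a dihedral Sylow $2$-subgroup $S$. Then
every finite $2$-subgroup $H$ of $\NU{\ZZ G}$ is cyclic or dihedral, and
hence is isomorphic to a subgroup of $S$.
\end{theorem}

\begin{proof}
Choose a faithful representation $\rho\colon S\to\mathrm{O}(2,\RR)$. An
involution of $S$ is mapped to $-1$ or to a reflection. In either case it
has trace $0$ in the real representation $\rho\oplus\det\rho\oplus 1$.
Inducing this representation to $G$, we obtain an $\RR G$-module $U$ of
dimension $4m$, with $m=\abs{G:S}$ odd, whose character vanishes on all
involutions of $G$. By \eqref{eq:pa}, it vanishes on all involutions of $H$.

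We may suppose that $H\neq1$. Let $E$ be the group of central elements $z$
of $H$ with $z^2=1$. For a homomorphism $\lambda\colon E\to\{\pm1\}$, the
eigenspace
\[ U_\lambda=\{v\in U : zv=\lambda(z)v \text{ for all } z\in E\} \]
is an $\RR H$-submodule of $U$. As the character of $U$ vanishes on
$E\setminus\{1\}$, we have
\[ \dim U_\lambda=4m/\abs{E}. \]
In particular $\abs{E}$ is $2$ or $4$. An irreducible $\RR H$-module has
dimension $\psi(1)$ or $2\psi(1)$ for some irreducible complex character
$\psi$ of $H$, and this is a power of $2$. Since $m$ is odd, $U_\lambda$
must have an irreducible summand $W_\lambda$ of dimension at most
$4/\abs{E}$.

If $\abs{E}=2$, put $W=W_\lambda$ with $\lambda$ nontrivial. If $\abs{E}=4$,
put $W=W_\lambda\oplus W_\mu$ with $\lambda$, $\mu$ distinct and nontrivial.
Then $\dim W\leq2$, and $E$ acts faithfully on $W$. Every nontrivial normal
subgroup of $H$ meets $E$ nontrivially, so $H$ acts faithfully on $W$ too.
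Thus $H$ is isomorphic to a finite subgroup of $\mathrm{O}(2,\RR)$, and is
cyclic or dihedral.
\end{proof}

\section{Composition factors of finite groups of units}\label{sec:CF}

From now on $G=\PSL(2,q)$. Our first lemma allows us to pass from sections
(quotients of subgroups) to subgroups. It can be read off from Dickson's
list of the subgroups of $G$, but the usual Frattini argument is enough.

\begin{lemma}\label{lem:section}
A nonabelian simple section $X$ of $\PGL(2,q)$ is isomorphic to a subgroup
of $G$.
\end{lemma}

\begin{proof}
Write $X\cong K/N$ with $K\leq\PGL(2,q)$ of least possible order. The
commutator subgroup of $K$ maps onto $X$, so $K$ is perfect and lies in $G$.
Let $K$ act on the projective line over an algebraic closure of $\FF_q$.
It leaves no set of one or two points invariant: being perfect, it would fix
these points, whereas point stabilizers are solvable.

Suppose that $N$ has a nontrivial Sylow subgroup $R$. By the Frattini
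argument, the normalizer of $R$ in $K$ maps onto $X$, so $R$ is normal in
$K$. If $R$ is a $p$-group, it is conjugate to a group of translations
$z\mapsto z+b$. It then has exactly one fixed point, which $K$ must fix.
Otherwise $R$ is cyclic or dihedral, so its center is cyclic or a four-group
and has solvable automorphism group. The perfect group $K$ therefore
centralizes an element $x\neq1$ of $R$, and permutes the one or two fixed
points of $x$. Both cases are impossible. Hence $N=1$ and $X\cong K$.
\end{proof}

Define an $\FF_qG$-module $M$ as follows. For even $q$, it is the natural
module of dimension $2$ for $G=\SL(2,q)$. For odd $q$, it is the
$3$-dimensional space of $2\times2$ matrices of trace $0$, on which $G$ acts
by conjugation. If $g\in G$ is represented by a matrix in $\SL(2,q)$ with
eigenvalues $t,t^{-1}$, then its eigenvalues on $M$ are
\begin{equation}\label{eq:ev}
t,\ t^{-1}\quad(q\text{ even}),\qquad\qquad
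t^{2},\ 1,\ t^{-2}\quad(q\text{ odd}).
\end{equation}

We need two properties of the action of torsion units on $M$. The first
could also be deduced from Hertweck's conjugacy result
\cite[Proposition~6.4]{Her:07}; we replace that result by an averaging
argument of the kind found in \cite{Her:08}.

\begin{lemma}\label{lem:M}
Let $H$ be a finite subgroup of $\NU{\ZZ G}$.
\begin{enumerate}
\item[(i)] The kernel of the action of $H$ on $M$ is a $p$-group.
\item[(ii)] For each $h\in H$, the traces of $h$ and $h^{-1}$ on $M$ are
equal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u\in H$ have prime order $r\neq p$. As observed in
\cite[Theorem~3.2]{Her:07}, formula \eqref{eq:pa} also holds for the Brauer
character $\varphi$ of $M$. Indeed, it holds for reductions modulo $p$ of
ordinary representations, both sides are additive on exact sequences, and
these reductions generate the Grothendieck group of modular representations
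of $G$ over a splitting field \cite[\S\,16.1]{Ser}.

For a unit $x$ of order $r$, with fixed space $M^x$, the trace of
$\varphi(x)$ from the $r$th cyclotomic field to $\QQ$ is
$\sum_{i=1}^{r-1}\varphi(x^i)=r\dim M^x-\dim M$. Taking this trace in
\eqref{eq:pa} gives
\[ \dim M^u=\sum_g\paug{g}{u}\dim M^g. \]
An element $g\in G$ of order $r$ is represented by a nonscalar semisimple
matrix, so $t^2\neq1$ in \eqref{eq:ev}, and $\dim M^g=\dim M-2$. Hence
$\dim M^u=\dim M-2$, and $u$ acts nontrivially.

(ii) Write $h=\sum_{g\in G} a_g g$ and put $h^*=\sum_{g\in G} a_g g^{-1}$.
Since $h$ has finite order, every ordinary character $\chi$ of $G$ satisfies
$\chi(h^{-1})=\overline{\chi(h)}=\chi(h^*)$. The characters span the complex
class functions, so $h^{-1}$ and $h^*$ have the same partial augmentations,
and consequently the same trace on $M$. Finally, $h^*$ and $h$ have the same
trace on $M$, because \eqref{eq:ev} shows this for $g^{-1}$ and $g$ whenever
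$g\in G$.
\end{proof}

Two textbook facts enter the final step. Irreducible representations of a
finite group over any field are equivalent if they have the same trace
function \cite[Corollary~9.22]{Isa}. For odd $q$, the isometry group of a
nondegenerate symmetric bilinear form on $\FF_q^3$ is isomorphic to
$\{\pm1\}\times\PGL(2,q)$ (see \cite[Chapter~11]{Tay}).

\begin{theorem}\label{thm:CF}
Let $G=\PSL(2,q)$, and let $H$ be a finite subgroup of $\NU{\ZZ G}$. Then
every composition factor $X$ of $H$ embeds in $G$.
\end{theorem}

\begin{proof}
If $X$ has prime order, apply (A) and Cauchy's theorem. Let $X$ be
nonabelian. By Lemma~\ref{lem:section}, it is enough to show that $X$ is a
section of $\PGL(2,q)$.

Let $W$ be a composition factor of largest dimension of the
$\FF_qH$-module $M$. Any other factor has dimension $1$, since
$\dim M\leq3$. So the kernel of $H$ on $W$ acts on $M$ by triangular
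matrices in a suitable basis, and is solvable by Lemma~\ref{lem:M}(i).
Therefore $X$ is a composition factor of the image of $H$ in $\GL(W)$.
If $\dim W\leq2$, then $X$ is a section of $\GL(2,q)$, and hence of
$\PGL(2,q)$.

In the remaining case $q$ is odd, and $W=M$ is irreducible of dimension $3$.
By Lemma~\ref{lem:M}(ii), the irreducible $\FF_qH$-module $M$ has the same
trace function as its dual. The two modules are thus isomorphic, which means
that $H$ preserves a nondegenerate bilinear form $\beta$ on $M$. The form
$\beta(v,w)-\beta(w,v)$ is $H$-invariant and alternating. As $\dim M$ is
odd, its radical is a nonzero submodule, and so is all of $M$. Thus $\beta$
is symmetric. The image of $H$ in $\GL(M)$ now embeds in
$\{\pm1\}\times\PGL(2,q)$, and again $X$ is a section of $\PGL(2,q)$.
\end{proof}

\end{document}
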